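\documentclass[12pt]{amsart}
\usepackage[textwidth=430pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\k{\mathsf k}
\renewcommand\O{\mathcal O}
\renewcommand\t{\mathfrak t}
\newcommand\m{\mathsf m}
\newcommand\n{\mathbf n}
\newcommand\gam{\boldsymbol\gamma}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\KK{\mathbb K}
\newcommand\FF{\mathbb F}
\newcommand\TT{\mathbb T}
\newcommand\sA{\mathsf A}
\newcommand\sB{\mathsf B}
\newcommand\sC{\mathsf C}
\newcommand\sF{\mathsf F}
\newcommand\sH{\mathsf H}
\newcommand\sM{\mathsf M}
\newcommand\sR{\mathsf R}
\newcommand\sV{\mathsf V}
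\newcommand\sZ{\mathsf Z}
\newcommand\sd{\mathsf d}
\newcommand\se{\mathsf e}
\newcommand\sh{\mathsf h}
\newcommand\sw{\mathsf w}
\newcommand\CO{\mathsf{CO}}
\newcommand\SW{\mathrm{SW}}
\newcommand\vir{\mathrm{vir}}
\newcommand\pts{\mathrm{pts}}
\newcommand\ch{\operatorname{ch}}
\newcommand\eps{\epsilon}
\newcommand\bare{\varnothing}

\begin{document}
\title[Stable pairs on local surfaces: all components]{Stable pairs with descendents on local surfaces with $p_g>0$: all components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the stable pair theory of $X=K_S$ for every smooth projective surface $S$ with $p_g(S)>0$. The formula covers all curve classes, all components of the $\C^*$-fixed locus and all descendent insertions. It extends to the total space of any line bundle on $S$, and to the K-theoretic invariants.

For minimal surfaces of general type the answer is a sum of explicit products indexed by strict partitions. The length one term is the vertical contribution of Kool and Thomas, and the leading asymptotics at $q=-1$ give the whole of Gunningham's formula for unramified spin Hurwitz numbers.
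\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Fix a connected smooth complex projective surface $S$ and a line bundle $M$ on it. Put $X=\mathrm{Tot}(M)$, $\k=c_1(K_S)$ and $\m=c_1(M)$. The main case is the Calabi-Yau 3-fold $X=K_S$. The torus $T=\C^*$ scales the fibres of $X$; we write $\t$ for its weight one representation and $t=c_1(\t)$.

For $\beta\in H_2(S,\Z)=H^2(S,\Z)$, the moduli space $P_\chi(X,\beta)$ of stable pairs \cite{PT1} has compact $T$-fixed locus. Its universal sheaf $\FF$ defines descendent classes
$$
\tau_\alpha(\sigma)=\pi_{P*}\big(\sigma\cdot\ch^T_{\alpha+2}(\FF)\big),\qquad \alpha\ge0,\quad\sigma\in H^*(S,\Q),
$$
where $\pi_P$ is the projection down $X$. Virtual localisation \cite{GP} then defines the series
\begin{equation}\label{defZ}
\sZ_\beta\big(X,\tau_{\alpha_1}(\sigma_1)\cdots\tau_{\alpha_m}(\sigma_m)\big)=\sum_\chi q^\chi\int_{[P_\chi(X,\beta)^T]^{\vir}}\frac1{e(N^{\vir})}\prod_{j=1}^m\tau_{\alpha_j}(\sigma_j).
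\end{equation}

Kool and Thomas \cite{KT} studied \eqref{defZ} for $X=K_S$ when $S$ has a smooth connected canonical curve $C$. They showed that it vanishes unless $\beta=d\k$, and that it is then a sum of contributions from thickenings $\lambda C$ indexed by the strict partitions $\lambda$ of $d$. Their main result \cite[Theorem 1.4]{KT} evaluates the \emph{vertical} term $\lambda=(d)$ for insertions from $H^2(S)$. This determines the series for $d\le2$.

Our first result evaluates every term. Put $Q=-q$ and, for $i,j,a\ge1$,
\begin{align*}
\sh_{ij}&=i\,Q^{\frac{i+j}2}-(i+j)\,Q^{\frac{i-j}2}+j\,Q^{-\frac{i+j}2},\\
\sd_\alpha(a)&=\frac{a^{\alpha+1}t^\alpha}{(\alpha+1)!}\,\frac{Q^{a(\alpha+1)}-1}{(Q^a-1)^{\alpha+1}}\,.
\end{align*}
We regard a strict partition $\lambda$ as a set of $\ell(\lambda)$ positive integers and define the Laurent polynomial
$$
\sF_\lambda=\prod_{a\in\lambda}(-a)^{-a}\prod_{\substack{i,j\in\lambda\\ i+j\notin\lambda}}\sh_{ij}\prod_{\substack{i,j\notin\lambda\\ i+j\in\lambda}}\sh_{ij}.
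$$
The products are over ordered pairs of positive integers, with $i=j$ allowed.

\begin{theorem}\label{thm1}
Suppose that $S$ has a reduced irreducible canonical divisor, or that $S$ is minimal of general type with $p_g(S)>0$. For $D_j\in H^2(S,\Q)$, the full series $\sZ_{d\k}\big(K_S,\tau_{\alpha_1}(D_1)\cdots\tau_{\alpha_m}(D_m)\big)$ equals
$$
\sum_{\lambda\,\vdash d\ \mathrm{strict}}(-1)^{\ell(\lambda)\chi(\O_S)}\,\sF_\lambda^{\,\k^2}\ \prod_{j=1}^m\Big((\k\cdot D_j)\sum_{a\in\lambda}\sd_{\alpha_j}(a)\Big).
$$
In the setting of \cite{KT}, the term indexed by $\lambda$ is the contribution of $\lambda C$.
\end{theorem}

For other surfaces the partitions are replaced by partitions of the curve class. We write $\gam\vdash\beta$ if $\gam=(\gamma_1,\gamma_2,\ldots)$ is a sequence of effective classes in $H^2(S,\Z)$, almost all zero, with $\sum_aa\gamma_a=\beta$. There are finitely many of these. The Seiberg-Witten invariant $\SW(\gamma)$ is the degree of the virtual cycle of the Hilbert scheme $S_\gamma$ of divisors in class $\gamma$ \cite{DKO,CK}.

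\begin{theorem}\label{thm2}
If $p_g(S)>0$ then $\sZ_\beta\big(K_S,\tau_{\alpha_1}(D_1)\cdots\tau_{\alpha_m}(D_m)\big)$ equals
$$
\sum_{\gam\vdash\beta}\ \prod_a\frac{\SW(\gamma_a)}{(-a)^{a\gamma_a^2}}\prod_{i,j\ge1}\sh_{ij}^{\,(\gamma_{i+j}-\gamma_i)\cdot(\gamma_{i+j}-\gamma_j)}\ \prod_{j=1}^m\Big(\sum_a(\gamma_a\cdot D_j)\,\sd_{\alpha_j}(a)\Big).
$$
The K-theoretic series of Nekrasov-Okounkov is given by the same formula with $m=0$, after replacing $n$ by $\t^{n/2}-\t^{-n/2}$ when $n$ is one of the coefficients $i,\,i+j,\,j$ of $\sh_{ij}$ or the base $-a$ in the denominator.
\end{theorem}

Both are special cases of a formula for arbitrary insertions. Choose a homogeneous basis $\{\sigma\}$ of $H^*(S,\Q)$ and supercommuting variables $s_{\alpha,\sigma}$ with the parity of $\sigma$, for $\alpha$ in any finite range. Set $s_\alpha=\sum_\sigma s_{\alpha,\sigma}\,\sigma$. The series \eqref{defZ} are the Taylor coefficients of
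$$
\sZ_\beta(X;s)=\sZ_\beta\Big(X,\,\exp\sum_\alpha\tau_\alpha(s_\alpha)\Big).
$$
We treat this series and its K-theoretic refinement (Section \ref{fixed}) together, by putting
$$
[x]=x\qquad\text{or}\qquad[x]=e^{x/2}-e^{-x/2}
$$
respectively. Let $s_\alpha^{(j)}$ be the component of $s_\alpha$ in $H^j(S)$, and define polynomials
$$
U_a^{(j)}(x)=\sum_\alpha s^{(j)}_\alpha\,\frac{x^{\alpha+1}-(x-at)^{\alpha+1}}{(\alpha+1)!\ t}\,,\qquad U_a=U_a^{(0)}.
$$
Let $p_a=O(Q^a)$ be the unique power series in $Q$ and $s$ which solves
\begin{equation}\label{bethe}
[p_a]=Q^a\,[p_a-at]\,e^{U_a'(p_a)}.
\end{equation}
For example $p_a=atQ^a/(Q^a-1)$ when $[x]=x$ and there are no $H^0$ insertions. Define
\begin{align*}
\sH_a&=\frac{[at]}{[p_a][at-p_a]}-U_a''(p_a),\qquad\quad
\Theta_a=U_a^{(2)}(p_a)+\frac{\big(U_a^{(1)\prime}(p_a)\big)^2}{2\,\sH_a},\\
\sA_a&=[at]\,[at-p_a]\,\sH_a\,e^{U'_a(p_a)/2}\prod_{i=1}^{a-1}\Big([p_a-it]-Q^{-i}[p_a]\,e^{-U_i'(p_a)}\Big),\\
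\sB_a&=Q^{-a(a-1)/2}\,[at-p_a]^{-a}\,e^{(\partial_tU_a)(p_a)},\\
\sC_{ab}&=\frac{[p_a-p_b-at]\,[p_a-p_b+bt]}{[p_a-p_b]\,[p_a-p_b+(b-a)t]}\qquad(a<b).
\end{align*}

\begin{theorem}\label{main}
Suppose that $p_g(S)>0$. For every line bundle $M$ and every class $\beta$,
$$
\sZ_\beta(X;s)=\sum_{\gam\vdash\beta}\ \prod_a\Big(\SW(\gamma_a)\,\sA_a^{\gamma_a^2}\,\sB_a^{\gamma_a\cdot\m}\,e^{\int_S\gamma_a\Theta_a}\Big)\prod_{a<b}\sC_{ab}^{\gamma_a\cdot\gamma_b}.
$$
\end{theorem}

Even for the vertical component, no closed form with insertions $\tau_\alpha(1)$ was obtained in \cite{KT}; see Remark 12.1 there. We record two applications.
\begin{itemize}
\item When $p_g(S)>0$, every series \eqref{defZ} is a rational function of $q$ and satisfies the functional equation conjectured in \cite{Pa} (Corollary \ref{rat}).
\item At $Q=1$ the leading terms of Theorem \ref{thm1} match Gunningham's formula \cite{Gun}, one partition at a time. This proves the leading order of the Gromov-Witten/pairs correspondence without insertions for the surfaces of \cite{KT}, in every degree (Corollary \ref{hur}).
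\end{itemize}

\begin{remark}
The hypothesis $p_g(S)>0$ is used only to ensure that the cycles $[S_{\gamma_a}]^{\vir}$ of positive dimension vanish. Theorem \ref{main} holds for any $(S,\beta)$ for which this is true of all $\gam\vdash\beta$. We do not obtain a closed formula in the remaining cases with $p_g(S)=0$, such as local $\mathbb P^2$.
\end{remark}

\noindent\textbf{Relations to earlier work.} Besides \cite{KT}, the component of pairs lying scheme-theoretically in $S$ was related to Seiberg-Witten invariants by Kool \cite{Ko}. Our geometric input is the work of Gholampour-Sheshmani-Yau \cite{GSY} and Gholampour-Thomas \cite{GT} on nested Hilbert schemes; local stable pair theory is one of the applications proposed in \cite{GT}. Laarakker \cite{La} combined these results with \cite{EGL} to express Vafa-Witten invariants through universal series, and Sections \ref{cycle} and \ref{univ} follow his strategy. Reading such series off the equivariant theory of $\C^2$ is a method of G\"ottsche-Nakajima-Yoshioka \cite{GNY}, and the simplification which occurs for opposite torus weights is familiar from \cite{NO1}. The new step is the evaluation of the universal series in Sections \ref{plane} and \ref{sums}.

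For local \emph{curves} with their two-dimensional torus, Schimpf \cite{Sch}, building on Monavari \cite{Mo}, expressed all descendent invariants through the solutions of a coupled system of Bethe equations. Equation \eqref{bethe} can be viewed as a degenerate form of that system, and Theorem \ref{main} has a similar shape to his formula. We do not use his results.\medskip

\noindent\textbf{Plan.} Section \ref{fixed} identifies the fixed loci with nested Hilbert schemes. In Section \ref{cycle} each contribution is split into Seiberg-Witten invariants, a factor from the underlying curve and a factor from the free points. The curve factor is computed in Section \ref{baresec}. Section \ref{univ} reduces the point factor to $\C^2$, where three explicit sums suffice to determine it. These are written down in Section \ref{plane} and evaluated in Section \ref{sums}. We prove Theorem \ref{main} in Section \ref{final}, and Theorems \ref{thm1} and \ref{thm2} in Section \ref{product}. Section \ref{GW} treats spin Hurwitz numbers.\medskip

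\noindent\textbf{Notation.} Every projection down $S$ is called $\pi$, and pullbacks are omitted. Products and duals ${}^\vee$ of K-theory classes are derived. We put $\KK=\Q(\!(t)\!)$ and $E(x)=(1-e^{-x})/x$, and write $\{\,\cdot\,\}_j$ for the part of complex degree $j$, where $\deg t=1$. A prime on a function of $x$ denotes $\partial_x$. We often use
$$
v_a=1+\t^{-1}+\cdots+\t^{1-a}
$$
together with the identities
\begin{equation}\label{Uid}
U^{(j)}_a(x)=\sum_\alpha s^{(j)}_\alpha\big\{E(t)\,e^x\ch v_a\big\}_\alpha,\qquad U_a(x)=U_i(x)+U_{a-i}(x-it).
\end{equation}

\section{The fixed locus}\label{fixed}

\subsection{Refined invariants}
Let $\sw$ be the multiplicative characteristic class whose value on a line bundle with first Chern class $x$ and $T$-weight $j$ is $x/[x]$ if $j=0$, and $1/[x+jt]$ otherwise. For either choice of $[x]$ we define $\sZ_\beta$ by \eqref{defZ}, with $1/e(N^{\vir})$ replaced by $\sw(T^{\vir})$. Here $T^{\vir}$ is the virtual tangent bundle of $P_\chi(X,\beta)$.

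For $[x]=x$ this changes nothing. For $[x]=e^{x/2}-e^{-x/2}$ and no insertions, virtual Riemann-Roch \cite{FG} identifies the integral with the localised Euler characteristic of $\O^{\vir}\otimes K_{\vir}^{1/2}$ at $\t=e^t$. This is the invariant of \cite{NO2}.

\subsection{Nested Hilbert schemes}
Fix $l\ge1$ at least as large as the degree of $\beta$ with respect to some ample divisor. Then any $\gam\vdash\beta$ has $\gamma_a=0$ for $a>l$. For $\n=(n_0,\ldots,n_{l-1})$ let $S^{[\n]}=\prod_iS^{[n_i]}$ be the product of Hilbert schemes of points, and put $n_l=0$, $Z_l=\emptyset$. The nested Hilbert scheme of \cite{GSY} is the closed subscheme
\begin{equation}\label{nested}
S^{[\n]}_{\gam}=\big\{(Z_i,\Gamma_a)\ :\ I_{Z_a}(-\Gamma_a)\subseteq I_{Z_{a-1}}\text{ for }1\le a\le l\big\}\ \subset\ S^{[\n]}\times\prod_{a=1}^lS_{\gamma_a}.
\end{equation}
We use the same letters for the universal subschemes. With $L_a=\O(\Gamma_a)$ and $\sM=M\otimes\t$, put
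$$
J_i=I_{Z_i}\otimes L_{i+1}\otimes\cdots\otimes L_l,\qquad V=\sum_{i=0}^{l-1}(1-J_i^\vee)\,\sM^{-i},
$$
so that $J_l=\O$. On the ambient space of \eqref{nested} we then have the classes
\begin{equation}\label{classes}
\begin{split}
\TT&=R\pi_*\big(V-\sM V^\vee-(1-\sM)VV^\vee\big),\\
\CO_a&=R\pi_*\big(L_a-J_a^\vee J_{a-1}\big),\\
\tau&=\sum_\alpha\pi_*\Big(s_\alpha\big\{E(t+\m)\ch^TV\big\}_{\alpha+1}\Big).
\end{split}
\end{equation}
The Carlsson-Okounkov class $\CO_a$ \cite{CO} has rank $n_{a-1}+n_a$. If $G_i=1-J_i^\vee$, the weight zero part of $\TT$ is $R\pi_*\big(G_0+\sum_i(G_{i+1}-G_i)G_i^\vee\big)$. Expanding, and using $T_{S^{[n]}}=R\pi_*(1-I_Z^\vee I_Z)$, gives
\begin{equation}\label{Tf}
\TT^f=\sum_{a=1}^lR\pi_*\big(J_a^\vee J_{a-1}-J_{a-1}^\vee J_{a-1}\big)
=T_{S^{[\n]}}-\sum_a\CO_a+\sum_aR\pi_*(L_a-1).
\end{equation}

\begin{proposition}\label{fixedprop}
There is an isomorphism of schemes
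$$
\bigsqcup_\chi P_\chi(X,\beta)^T\ \cong\ \bigsqcup_{\gam\vdash\beta}\ \bigsqcup_{\n}\ S^{[\n]}_{\gam}.
$$
Under it $T^{\vir}=\TT$ in K-theory, $\sum_\alpha\tau_\alpha(s_\alpha)=\tau$, and $\chi$ is the rank of $R\pi_*V$.
\end{proposition}

\begin{proof}
Take a $T$-fixed family of stable pairs over a connected base $B$. As in \cite[Section 4]{KT}, push it down to $S\times B$ and write the weight $-i$ summand as $G_i\otimes\sM^{-i}$. The $G_i$ are flat families of pure one-dimensional sheaves. For $i<0$ they inject into the cokernel of the section, and so vanish. The family is therefore equivalent to a chain
$$
\O\to G_0\to G_1\to\cdots
$$
in which each composition $\O\to G_i$ is a family of stable pairs on $S$, possibly with $G_i=0$. If $G_i\ne0$ then all earlier terms are nonzero. By the choice of $l$, this forces $G_i=0$ for $i\ge l$.

By \cite[Appendix B]{PT2} and \cite[Appendix A]{KT1}, a family of stable pairs $\O\to G_i$ on $S$ is equivalent to a flat family of divisors $D_i$ with a flat family of finite subschemes $Z_i\subset D_i$. Under this equivalence the derived dual of $\{\O\to G_i\}\to\O$ is the section $\O\to J_i:=I_{Z_i}(D_i)$. Completing commutative squares to maps of triangles, we see that there is a map $G_{a-1}\to G_a$ compatible with the sections if and only if there is such a map $J_a\to J_{a-1}$. Either map is unique if it exists. Indeed, the difference of two factors through the cokernel of the section, while the target is a flat family of pure sheaves of larger dimension than this cokernel.

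A compatible map $J_a\to J_{a-1}$ extends across $Z_a$ to a section of $\O(D_{a-1}-D_a)$ which is nonzero on each fibre. So it exists precisely when $D_{a-1}=D_a+\Gamma_a$ for a flat family of effective divisors $\Gamma_a$ with $I_{Z_a}(-\Gamma_a)\subseteq I_{Z_{a-1}}$. These inclusions imply $Z_i\subset D_i$, and $\sum_iD_i=\sum_aa\Gamma_a$. This identifies the two moduli functors.

In K-theory $\FF=\iota_*V$, where $\iota$ is the zero section, whose normal bundle is $\sM$. Now
$$
T^{\vir}=R\pi_{P*}\big(\FF+\FF^\vee-\FF^\vee\FF\big),\qquad\FF^\vee=-\iota_*(\sM V^\vee),\qquad\iota^*\FF=(1-\sM^{-1})V,
$$
which gives $T^{\vir}=\TT$. Finally $\ch^T\FF=\iota_*\big(E(t+\m)\ch^TV\big)$ by Grothendieck-Riemann-Roch, which gives the descendents.
\end{proof}

\section{The virtual cycle}\label{cycle}

We use two known results. The first is due to Gholampour-Sheshmani-Yau \cite[Theorem 1]{GSY} and Gholampour-Thomas \cite[Theorems 4 and 5, in their multi-step form]{GT}.

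\begin{theorem}\label{GTthm}
For any $S$, the scheme $S^{[\n]}_{\gam}$ has a perfect obstruction theory whose virtual tangent bundle has class \eqref{Tf}. Its virtual cycle pushes forward under the inclusion \eqref{nested} to
$$
\prod_{a=1}^lc_{n_{a-1}+n_a}(\CO_a)\cap\Big([S^{[\n]}]\times\prod_{a=1}^l[S_{\gamma_a}]^{\vir}\Big).
$$
\end{theorem}

A virtual cycle depends only on the scheme and on the K-theory class of its virtual tangent bundle \cite[Theorem 4.6]{Si}. By Proposition \ref{fixedprop}, the cycle of Theorem \ref{GTthm} is therefore the one appearing in \eqref{defZ}.

The second result concerns $[S_\gamma]^{\vir}$, which has dimension $\gamma\cdot(\gamma-\k)/2$. A nonzero holomorphic 2-form gives a cosection which localises this cycle to the finite set of divisors contained in the zero divisor of the form \cite{CK}; see also \cite{DKO}. Thus, when $p_g(S)>0$,
\begin{equation}\label{simple}
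[S_\gamma]^{\vir}=0\quad\text{unless}\quad\gamma^2=\gamma\cdot\k,
\end{equation}
in which case it is a 0-cycle of degree $\SW(\gamma)$. Note that $\SW(0)=1$.

So we may replace each $S_{\gamma_a}$ by $\SW(\gamma_a)$ points. From now on $L_a$ is a fixed line bundle on $S$ of class $\gamma_a$, and \eqref{classes} are classes on $S^{[\n]}$. By Grothendieck-Riemann-Roch the choice of $L_a$ does not affect their characteristic classes. Let $V^\bare,\TT^\bare,\tau^\bare$ be the values at $\n=0$. Since $R\pi_*V$ has rank $\chi(V^\bare)+|\n|$, we obtain
\begin{equation}\label{split}
\sZ_\beta(X;s)=\sum_{\gam\vdash\beta}\ \prod_a\SW(\gamma_a)\cdot\sZ^\bare\cdot\sZ^{\pts},
\end{equation}
where $\sZ^\bare=q^{\chi(V^\bare)}\,\sw(\TT^\bare)\,e^{\tau^\bare}$ and
\begin{equation}\label{Zpts}
\sZ^{\pts}=\sum_\n q^{|\n|}\int_{S^{[\n]}}\prod_ac_{n_{a-1}+n_a}(\CO_a)\ \sw(\TT-\TT^\bare)\ e^{\tau-\tau^\bare}.
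\end{equation}

\section{Bare curves}\label{baresec}

\begin{proposition}\label{bareprop}
If $\gamma_a^2=\gamma_a\cdot\k$ for all $a$, then
$$
\sZ^\bare=\prod_a(\sA_a^\bare)^{\gamma_a^2}\,(\sB_a^\bare)^{\gamma_a\cdot\m}\,e^{\int_S\gamma_aU_a^{(2)}(0)}\prod_{a<b}(\sC_{ab}^\bare)^{\gamma_a\cdot\gamma_b},
$$
where
$$
\sA^\bare_a=\frac{\prod_{i=1}^a[-it]}{Q^a\,e^{U_a'(0)/2}},\qquad
\sB_a^\bare=\frac{e^{\partial_tU_a(0)}}{Q^{a(a-1)/2}\,[at]^a},\qquad
\sC_{ab}^\bare=\frac{[bt]}{Q^a\,e^{U_a'(0)}\,[(b-a)t]}\,.
$$
\end{proposition}

\begin{proof}
With $\beta_i=\sum_{a>i}\gamma_a$ we have $\ch^TV^\bare=\sum_i(\beta_i-\beta_i^2/2)\,e^{-i(t+\m)}$. Riemann-Roch and the hypothesis give
\begin{align*}
R\pi_*V^\bare&=-\sum_a\gamma_a^2\,v_a-\sum_a(\gamma_a\cdot\m)\sum_{i=1}^{a-1}i\,\t^{-i}-\sum_{a<b}(\gamma_a\cdot\gamma_b)\,v_a,\\
R\pi_*(\sM V^{\bare\vee})&=-\sum_a(\gamma_a\cdot\m)\sum_{i=1}^ai\,\t^i-\sum_{a<b}(\gamma_a\cdot\gamma_b)\,\t v_a^\vee,\\
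R\pi_*\big((1-\sM)V^\bare V^{\bare\vee}\big)&=-(1-\t)\sum_{a,b}(\gamma_a\cdot\gamma_b)\,v_av_b^\vee.
\end{align*}
Use $(1-\t)v_b^\vee=1-\t^b$ and $(1-\t)v_b=\t^{1-b}-\t$. The coefficients of $\gamma_a^2$, of $\gamma_a\cdot\m$ and of $\gamma_a\cdot\gamma_b$ $(a<b)$ in $\TT^\bare$ are then
$$
-\sum_{i=1}^a\t^i,\qquad\sum_{i=1}^ai\,\t^i-\sum_{i=1}^{a-1}i\,\t^{-i},\qquad\sum_{i=b-a}^{b-1}(\t^{-i}-\t^{i+1}).
$$
Their images under $\sw$ are
$$
\prod_{i=1}^a[it],\qquad(-1)^{a(a-1)/2}[at]^{-a},\qquad(-1)^a\frac{[bt]}{[(b-a)t]}\,.
$$
The corresponding coefficients in $\chi(V^\bare)$ are $-a$, $-a(a-1)/2$ and $-a$. Finally \eqref{Uid} gives
\[
\tau^\bare=\sum_a\int_S\gamma_a\Big(U_a^{(2)}(0)+\m\,\partial_tU_a(0)-\tfrac12\gamma_aU_a'(0)\Big)-\sum_{a<b}(\gamma_a\cdot\gamma_b)\,U_a'(0).\qedhere
\]
\end{proof}

\section{Reduction to the affine plane}\label{univ}

The series \eqref{Zpts} makes sense for any line bundles $L_a,M$ on any projective surface. It also makes sense when $S$ is a finite disjoint union of \emph{planes}. By a plane we mean $\C^2$ with its own torus action, having tangent weights $\eps,\nu$ at the origin and weights $\gamma_a,\m$ on the fibres of $L_a,M$ there. These weights are independent variables. The $s_\alpha=s_\alpha^{(0)}$ are scalar variables, again chosen separately on each plane. Integrals are defined by localisation. The classes $\CO_a$ and $\TT-\TT^\bare$ are well defined, being pushforwards of classes supported on $\bigcup_iZ_i$.

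The fixed points of $S^{[\n]}$ are then tuples of monomial ideals $I_i$. At such a point
\begin{equation}\label{COrep}
\CO_a=\frac{H^0(L_a)}{\operatorname{Hom}(I_a,I_{a-1}\otimes L_a)}\ \oplus\ \operatorname{Ext}^1(I_a,I_{a-1}\otimes L_a),
\end{equation}
because $S$ is affine and $I_a$ has projective dimension at most one. So $\CO_a$ is a true representation, and its top Chern class is the product of its weights.

For a virtual representation $G$ let $\se(G)$ be the product of $[x]$ over the weights $x$ of $G$, counted with multiplicity. The weight zero part of $\TT-\TT^\bare$ for $T$ is $T_{S^{[\n]}}-\sum_a\CO_a$ by \eqref{Tf}. Hence
\begin{equation}\label{locsum}
\sZ^{\pts}=\sum_{I_0,\ldots,I_{l-1}}q^{|\n|}\,\se(\TT^\bare-\TT)\,e^{\tau-\tau^\bare}.
\end{equation}
In particular $\sZ^{\pts}$ is multiplicative under disjoint unions of planes.

\begin{proposition}\label{univprop}
There is a series $\Phi\in\KK[[c_1,c_2,\m,\gamma_1,\ldots,\gamma_l,s_\alpha,q]]$ such that
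$$
\sZ^{\pts}=\exp\int_S\Phi\big(c_1(S),c_2(S),\m,\gamma_a,s_\alpha,q\big)
$$
both for projective surfaces and for planes.
\end{proposition}

\begin{proof}
In this proof we give $t$ and the $s_\alpha$ degree zero, and characteristic classes their usual degree. Decompose $\sZ^{\pts}$ into pieces according to the powers of $q$ and of the $s_\alpha$, and to the degree of the integrand minus $2|\n|$. Let $\kappa$ range over the monomials in $c_1,c_2,\m,\gamma_a,s_\alpha$. We claim that each piece is a universal polynomial over $\KK$ in the integrals $\int_S\kappa$. Odd cohomology causes no signs here, since each $s_\alpha$ has even total parity.

The ranks of the $T$-weight spaces of $\TT-\TT^\bare$ depend only on $\n$. So Grothendieck-Riemann-Roch writes each piece as a universal combination of integrals over spaces $S^{[\n]}\times S^r$. The integrands are polynomials in pullbacks of the $\kappa$, of the $\ch_j(\O_{Z_i})$, and of the $\ch_j(\O_\Delta)$ for the diagonal $\Delta\subset S\times S$.

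Now apply the recursion of \cite[Sections 1--3]{EGL} to one factor of $S^{[\n]}$ at a time. It uses the smooth incidence variety with its proper maps
$$
S^{[n]}\ \xleftarrow{\ \psi\ }\ S^{[n-1,n]}\ \xrightarrow{\ \rho\ }\ S^{[n-1]}\times S,
$$
where $\psi$ has degree $n$. If $\mathcal L$ is the tautological line bundle and $Z^{[n]}$ the universal subscheme, then
$$
\psi^*\O_{Z^{[n]}}=\O_{Z^{[n-1]}}+\mathcal L\otimes\O_\Delta,\qquad\rho_*\big(c_1(\mathcal L)^j\big)=(-1)^jc_j(\O_{Z^{[n-1]}}).
$$
These maps and identities are equivariant, so they apply to planes too. They turn an integral of the above form into a universal combination of such integrals, with $n_i$ lowered by one and $r$ raised by one. We end with integrals over powers of $S$. Since $\ch(\O_\Delta)=\Delta_*\mathrm{td}(S)^{-1}$ and $\Delta^*\Delta_*$ is multiplication by $c_2$, these are polynomials in the $\int_S\kappa$. This proves the claim.

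It follows that each piece of $\log\sZ^{\pts}$ is a universal polynomial $P$ in finitely many of the $\int_S\kappa$. A plane gives the vector $\xi=(\kappa/\eps\nu)_\kappa$, where $c_1=\eps+\nu$ and $c_2=\eps\nu$. Its entries are linearly independent functions of the parameters. So we can choose numerical specialisations $\xi_1,\xi_2,\ldots$ which form a basis of the space on which $P$ is defined. Multiplicativity gives $P(\sum k_j\xi_j)=\sum k_jP(\xi_j)$ for all integers $k_j\ge0$, so $P$ is linear. Summing the pieces gives $\Phi$.
\end{proof}

\section{Three sums on the plane}\label{plane}

Let $S$ be a single plane, so that $\Phi=\eps\nu\log\sZ^{\pts}$. Let $C\subset S$ be the axis with tangent weight $\eps$ and normal weight $\nu$. We will take $L_a=\O(N_aC)$ with $N_a\ge0$; that is, $\gamma_a=N_a\nu$. Then $L_a$ has an invariant section. It gives a zero weight in \eqref{COrep}, and so a zero term in \eqref{locsum}, unless
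\begin{equation}\label{nest}
I_a(-N_aC)\subseteq I_{a-1}\quad\text{for all }a.
\end{equation}
If all $N_a=0$, this leaves only $\n=0$. Also \eqref{locsum} depends on $\m$ only through $t+\m$. Therefore $\Phi$ vanishes when all $\gamma_a$ do, and it has the form
\begin{equation}\label{taylor}
\Phi=\sum_a\gamma_a\big(W_a+\m\,\partial_tW_a+c_1\Phi_a\big)+\sum_{a\le b}\gamma_a\gamma_b\,\Phi_{ab}+\cdots
\end{equation}
with $W_a,\Phi_a,\Phi_{ab}\in\KK[[s,q]]$. The omitted terms have degree at least three in $c_1,c_2,\m,\gamma_a$, where $\deg c_2=2$. They do not contribute on a projective surface.

Set $\m=0$. Let $Y_a$ be the series $\sZ^{\pts}$ when $N_a=1$ and all other multiplicities are zero. For $a<b$ let $Y_{ab}$ be the series when $N_a=N_b=1$ and the others are zero. By \eqref{taylor},
\begin{equation}\label{three}
\begin{split}
\log Y_a\big|_{\nu=-\eps}&=W_a/\eps-\Phi_{aa}+O(\eps),\\
\log Y_{ab}\big|_{\nu=-\eps}&=(W_a+W_b)/\eps-\Phi_{aa}-\Phi_{bb}-\Phi_{ab}+O(\eps),\\
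\log Y_a\big|_{\nu=0}&=W_a/\eps+\Phi_a+O(\eps).
\end{split}
\end{equation}
So these three series contain all the information we need. To describe them put
$$
c^a_m=\prod_{r=1}^mQ^a\,\frac{[r\eps-at]}{[r\eps]}\,e^{U_a'(r\eps)},\qquad
\sR_{ab}(x)=\frac{[x]\,[x+(b-a)t]}{[x-at]\,[x+bt]}\,.
$$
Since its denominator is a unit, $\sR_{ab}$ is a power series in $x$.

\begin{proposition}\label{sumsprop}
There are power series $g_1,g_2,g_3$ over $\KK[[s,Q]]$ such that
\begin{align*}
Y_a\big|_{\nu=-\eps}&=\sum_{m\ge0}c^a_m\,g_1(m\eps,\eps),\\
Y_{ab}\big|_{\nu=-\eps}&=\sC^\bare_{ab}\sum_{m,n\ge0}c^a_m\,c^b_n\,g_2(m\eps,n\eps,\eps),\\
Y_a\big|_{\nu=0}&=\sum_{m\ge0}c^a_m\,g_3(m\eps,\eps).
\end{align*}
They satisfy $g_1(x,0)=1$, $\ g_2(x_1,x_2,0)=\sR_{ab}(x_1-x_2)$ and
$$
g_3(x,0)=e^{(U_a'(0)-U_a'(x))/2}\prod_{i=1}^a\frac{[-it]}{[x-it]}\ \prod_{i=1}^{a-1}\Big(1-Q^{a-i}\,\frac{[x-at]}{[x-it]}\,e^{U'_{a-i}(x-it)}\Big)^{-1}.
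$$
\end{proposition}

\begin{proof}
Let $z=e^\eps$ and $w=e^\nu$ be the tangent characters, and put $\mu_i=\sum_{a>i}N_a$. By \eqref{nest} we may restrict to fixed points with $Z_i\subset\mu_iC$. The Young diagram of $I_i$ then has $\mu_i$ rows parallel to $C$, of lengths $0\le m_{i,0}\le\cdots\le m_{i,\mu_i-1}$. The K-theoretic fibre of $J_i=I_i(\mu_iC)$ at the origin is $1+(w-1)\sum_rw^rz^{-m_{i,r}}$. So the fibre of $V$ is
$$
(1-w^{-1})\sV,\qquad\text{where}\quad\sV=\sum_{i,r}\t^{-i}w^{-r}z^{m_{i,r}}.
$$
Since $R\pi_*$ divides the fibre by $(1-z^{-1})(1-w^{-1})$, we get
\begin{equation}\label{Tchar}
\TT=\frac{\sV+w\t\,\sV^\vee-(1-w)(1-\t)\sV\sV^\vee}{1-z^{-1}}\,.
\end{equation}
Similarly $\tau=\eps^{-1}\sum_\alpha s_\alpha\{E(\nu)E(t)\ch\sV\}_\alpha$. By \eqref{Uid}, each weight $x$ of $\sV$ therefore contributes
\begin{equation}\label{tauchar}
\eps^{-1}E(\nu\partial_x)\,U_1(x)
\end{equation}
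to $\tau$. We will also use the Euler-Maclaurin formula for the polynomial $U_a$,
\begin{equation}\label{EM}
\sum_{r=1}^mU_a'(r\eps)=\frac{U_a(x)-U_a(0)}\eps+\frac{U_a'(x)-U_a'(0)}2+O(\eps),\qquad x=m\eps,
\end{equation}
in which the error is $\eps$ times a polynomial in $x$ and $\eps$.\smallskip

\noindent\emph{The case $\nu=-\eps$.} Here $\sV=\sum_i\t^{-i}\sum_{m\in\Sigma_i}z^m$, where $\Sigma_i=\{m_{i,r}+r\}_r$ is an arbitrary set of $\mu_i$ nonnegative integers. Formula \eqref{Tchar} becomes
\begin{equation}\label{Tself}
\TT=\frac{\sV+z^{-1}\t\,\sV^\vee}{1-z^{-1}}-(1-\t)\sV\sV^\vee.
\end{equation}
The weights of $T_{S^{[\n]}}$ are $\pm\eps$ times hook lengths, so they remain nonzero and each term of \eqref{locsum} can be specialised.

After subtracting its value at $\n=0$, the first term of \eqref{Tself} involves only monomials with a positive power of $z$ or of $\t$. From the second term, the trivial character has multiplicity $\sum_i\big(|\Sigma_{i+1}|-|\Sigma_i\cap\Sigma_{i+1}|\big)$ in $\TT^\bare-\TT$. So the nonzero terms of \eqref{locsum} are those with $\Sigma_0\supseteq\Sigma_1\supseteq\cdots$.

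For $Y_a$ this means $\sV=z^mv_a$ with $m\ge0$. Then $|\n|=am$ and
$$
\TT^\bare-\TT=\sum_{r=1}^m\big(z^{-r}\t v_a^\vee-z^rv_a\big),\qquad
\se\big(z^{-r}\t v_a^\vee-z^rv_a\big)=(-1)^a\frac{[r\eps-at]}{[r\eps]}\,,
$$
because $[x]$ is odd. By \eqref{tauchar}, $\tau-\tau^\bare$ agrees with \eqref{EM} up to $O(\eps)$. So this fixed point contributes $\omega^a_m:=c^a_m\,g_1(m\eps,\eps)$ with $g_1(x,0)=1$.

For $Y_{ab}$ it means $\sV=z^mv_a+z^nv_b$ with $m\ne n$, and $\n=0$ corresponds to $(m,n)=(1,0)$. The quantities $|\n|$ and $\tau$, and the first term of \eqref{Tself}, are additive over the two summands of $\sV$ up to constants. Together they contribute $\omega^a_m\omega^b_n/\omega^a_1$. In $(1-\t)\sV\sV^\vee$ only the cross terms
$$
z^{m-n}(1-\t^b)\,v_a+z^{n-m}(\t^{1-b}-\t)\,v_a^\vee
$$
depend on $(m,n)$. The second has rank zero, so replacing it by its dual does not change $\se$. The sum then becomes $z^{m-n}(1-\t^b)(1-\t^{-a})$, on which $\se$ takes the value $\sR_{ab}(m\eps-n\eps)$. Hence
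$$
Y_{ab}\big|_{\nu=-\eps}=\frac1{\omega^a_1\,\sR_{ab}(\eps)}\sum_{m,n\ge0}\omega^a_m\,\omega^b_n\,\sR_{ab}(m\eps-n\eps),
$$
where the terms $m=n$ may be included because $\sR_{ab}(0)=0$. The prefactor is $\sC_{ab}^\bare(1+O(\eps))$, which gives the second formula.\smallskip

\noindent\emph{The case $\nu=0$.} Before specialising, the fixed points of $Y_a$ satisfying \eqref{nest} have $\sV=\sum_{i<a}\t^{-i}z^{m_i}$ with $0\le m_0\le\cdots\le m_{a-1}$. Put $\delta_i=m_i-m_{i-1}$. By \eqref{Tchar},
$$
\TT^\bare-\TT=\sum_{i=0}^{a-1}\sum_{r=1}^{m_i}\big(w\t^{i+1}z^{1-r}-\t^{-i}z^r\big)+(1-w)G,\qquad G=(1-\t)\frac{\sV\sV^\vee-v_av_a^\vee}{1-z^{-1}}.
$$
Here $G$ is a Laurent polynomial in $z$ and $\t$. Its $\t^0$ coefficient is $-\sum_i(z+\cdots+z^{\delta_i})$, so it has no constant term. Thus $\se((1-w)G)$ specialises to $1$ at $\nu=0$. The fixed point therefore contributes $\prod_{i=0}^{a-1}\prod_{r=1}^{m_i}f_i(r\eps)$, where
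$$
f_i(x)=Q\,\frac{[x-\eps-(i+1)t]}{[x-it]}\,\exp\frac{U_1(x-it)-U_1(x-\eps-it)}\eps\,.
$$

Put $m=m_0$ and $x=m\eps$. The factors with $r\le m$ telescope. By \eqref{EM} their product is
$$
c^a_m\ e^{(U_a'(0)-U_a'(x))/2+O(\eps)}\prod_{i=1}^a\frac{[-it]}{[x-it]}\,.
$$
The remaining factors are $f_i(x+r\eps)$ with $i\ge1$ and $1\le r\le\delta_1+\cdots+\delta_i$. They are power series in $x$ and $\eps$, divisible by $Q$. At $\eps=0$ their product is
$$
\prod_{i=1}^{a-1}\big(f_i(x)\cdots f_{a-1}(x)\big)^{\delta_i}=\prod_{i=1}^{a-1}\Big(Q^{a-i}\,\frac{[x-at]}{[x-it]}\,e^{U'_{a-i}(x-it)}\Big)^{\delta_i}.
$$
Summing over all $\delta_i\ge0$ gives the third formula.
\end{proof}

\section{Evaluation of the sums}\label{sums}

We evaluate the three sums with a formal version of the WKB method. Write $\vartheta=y\,\partial_y$.

\begin{lemma}\label{wkb}
Let $\Lambda$ be a commutative $\Q$-algebra and $\phi\in\Lambda[[x]]$ a unit. Define $p,W\in y\Lambda[[y]]$ and $\Omega\in1+y\Lambda[[y]]$ by
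$$
p=y\,\phi(p),\qquad\vartheta W=p,\qquad\Omega^2=\frac1{\phi(0)}\,\frac{dp}{dy}\,.
$$
Then for any $g\in\Lambda[[x,\eps]]$,
$$
e^{-W/\eps}\sum_{m\ge0}g(m\eps,\eps)\prod_{r=1}^m\frac{y\,\phi(r\eps)}{r\eps}\ \in\ \Omega\,g(p,0)+\eps\Lambda[[y,\eps]].
$$
Moreover, for any derivation $\partial$ of $\Lambda$,
\begin{equation}\label{deriv}
\partial p=\vartheta p\cdot\frac{\partial\phi}\phi(p),\qquad\partial W=\int_0^p\frac{\partial\phi}{\phi}(x)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\eps\vartheta$. For $u\in y\Lambda[[y,\eps]]$ put $\Psi_u=\exp(\eps^{-1}\vartheta^{-1}u)$. Then $D^n\Psi_u=\Psi_u\cdot(D+u)^n1$. The series $(D+u)^n1$ lies in the ideal $(y,\eps)^n$, and by induction it equals $u^n+\binom n2\eps\,u^{n-2}\vartheta u+O(\eps^2)$. So for any power series $f$,
\begin{equation}\label{conj}
\Psi_u^{-1}f(D)\Psi_u=f(D+u)1=f(u)+\tfrac\eps2f''(u)\,\vartheta u+O(\eps^2).
\end{equation}

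The equation $u=y\,\phi(D+u+\eps)1$ has a unique solution, found order by order in $y$. For this $u$ we have $D\Psi_u=y\,\phi(D+\eps)\Psi_u$. Comparing coefficients of $y^m$ shows that $\Psi_u$ is the sum in the Lemma with $g=1$. The sum for general $g$ is $g(D,\eps)\Psi_u$.

Write $u=u_0+\eps u_1+O(\eps^2)$. Then \eqref{conj} gives $u_0=p$ and
$$
\big(1-y\phi'(p)\big)u_1=y\phi'(p)+\tfrac12y\phi''(p)\,\vartheta p.
$$
Since $dp/dy=\phi(p)/(1-y\phi'(p))$, this says that $u_1=\frac12\vartheta\log(dp/dy)$. Hence $\Psi_u=e^{W/\eps}(\Omega+O(\eps))$. Applying \eqref{conj} to $g$ gives the first claim.

Applying $\partial$ and $\vartheta$ to $p=y\phi(p)$ gives the first formula of \eqref{deriv}. It shows that the two sides of the second have the same image under $\vartheta$. Both vanish at $y=0$, so they are equal.
\end{proof}

\begin{proposition}\label{coeffs}
The coefficients in \eqref{taylor} satisfy
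$$
e^{\Phi_{aa}-\Phi_a}=\frac{\sA_a}{\sA_a^\bare},\qquad e^{\partial_tW_a}=\frac{\sB_a}{\sB_a^\bare},\qquad e^{\Phi_{ab}}=\frac{\sC_{ab}}{\sC^\bare_{ab}}\quad(a<b).
$$
Writing $U_{a,\alpha}$ for the coefficient of $s_\alpha$ in $U_a$, we also have
\begin{equation}\label{dW}
\frac{\partial W_a}{\partial s_\alpha}=U_{a,\alpha}(p_a)-U_{a,\alpha}(0),\qquad
\frac{\partial^2W_a}{\partial s_{\alpha_1}\partial s_{\alpha_2}}=\frac{U'_{a,\alpha_1}(p_a)\,U'_{a,\alpha_2}(p_a)}{\sH_a}\,.
\end{equation}
\end{proposition}

\begin{proof}
In Lemma \ref{wkb} take $\Lambda=\KK[[s,Q]]$ and
$$
\phi(x)=\frac{x\,[x-at]}{[x]}\,e^{U'_a(x)},
$$
and afterwards set $y=Q^a$. The product in the Lemma becomes $c^a_m$, and $p$ becomes the solution $p_a$ of \eqref{bethe}. Both choices of $[x]$ satisfy $[x]'[x-at]-[x][x-at]'=-[at]$. Therefore
$$
\frac1{\vartheta p}=\frac1p-\frac{\phi'(p)}{\phi(p)}=\sH_a,
$$
and the corresponding series $\Omega=\Omega_a$ satisfies $\Omega_a^{-2}=Q^a\,[-at]\,e^{U_a'(0)}\,\sH_a$.

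Apply the Lemma to the three sums of Proposition \ref{sumsprop}. For the double sum apply it twice, first over $\Lambda[[x_2]]$ and then to the sum over $n$. Comparing with \eqref{three} shows that $W_a$ is the series $W$ of the Lemma, and that
$$
e^{-\Phi_{aa}}=\Omega_a,\qquad e^{-\Phi_{ab}}=\sC_{ab}^\bare\,\sR_{ab}(p_a-p_b),\qquad e^{\Phi_a}=\Omega_a\,g_3(p_a,0).
$$
The middle equation is the claim for $\sC_{ab}=\sR_{ab}(p_a-p_b)^{-1}$. By \eqref{bethe} and \eqref{Uid},
\begin{equation}\label{twoforms}
Q^{a-i}\,[p_a-at]\,e^{U'_{a-i}(p_a-it)}=Q^{-i}\,[p_a]\,e^{-U_i'(p_a)}.
\end{equation}
So the other two equations give
$$
e^{\Phi_{aa}-\Phi_a}=\frac{Q^a\,[-at]\,e^{U_a'(0)}\,\sH_a}{g_3(p_a,0)}=\sA_a\cdot\frac{Q^a\,e^{U_a'(0)/2}}{\prod_{i=1}^a[-it]}=\frac{\sA_a}{\sA_a^\bare}\,.
$$

Next, $\partial_t\phi/\phi=\partial_x\big(\partial_tU_a-a\log[x-at]\big)$. By \eqref{deriv},
$$
e^{\partial_tW_a}=\Big(\frac{[at]}{[at-p_a]}\Big)^a\,e^{(\partial_tU_a)(p_a)-\partial_tU_a(0)}=\frac{\sB_a}{\sB_a^\bare}\,.
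$$
Finally $\partial_{s_\alpha}\phi/\phi=U'_{a,\alpha}$, so \eqref{deriv} also gives \eqref{dW}.
\end{proof}

\section{The formula with all descendents}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Return to a projective surface with $p_g(S)>0$, and fix $\gam\vdash\beta$. By \eqref{simple} we may assume that $\gamma_a\cdot c_1(S)=-\gamma_a^2$ for all $a$. Proposition \ref{univprop} and \eqref{taylor} give
$$
\log\sZ^{\pts}=\sum_a\Big(\int_S\gamma_aW_a(s)+(\gamma_a\cdot\m)\,\partial_tW_a+\gamma_a^2\,(\Phi_{aa}-\Phi_a)\Big)+\sum_{a<b}(\gamma_a\cdot\gamma_b)\,\Phi_{ab}.
$$
For degree reasons all terms but the first are evaluated at $s^{(0)}$. In the first we need the component of $W_a(s)$ in $H^2(S)$. By Taylor expansion about $s^{(0)}$ and \eqref{dW}, this is
$$
\sum_\alpha s_\alpha^{(2)}\frac{\partial W_a}{\partial s_\alpha}+\frac12\sum_{\alpha_1,\alpha_2}s_{\alpha_1}^{(1)}s_{\alpha_2}^{(1)}\frac{\partial^2W_a}{\partial s_{\alpha_1}\partial s_{\alpha_2}}=\Theta_a-U_a^{(2)}(0).
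$$
Now substitute Propositions \ref{bareprop} and \ref{coeffs} into \eqref{split}. The terms $\sA_a^\bare,\,\sB_a^\bare,\,\sC_{ab}^\bare$ and $U_a^{(2)}(0)$ cancel, leaving the stated formula.
\end{proof}

\section{The product formula}\label{product}

We now specialise to $s^{(0)}=s^{(1)}=0$. To handle both theories at once, in the next Proposition we put
\begin{equation}\label{href}
\sh_{ij}=[it]\,Q^{\frac{i+j}2}-[(i+j)t]\,Q^{\frac{i-j}2}+[jt]\,Q^{-\frac{i+j}2}.
\end{equation}

\begin{proposition}\label{szero}
At $s^{(0)}=0$ we have $\sH_a=-\sh_{aa}/[at]^2$ and
$$
\sA_a\sB_a=\frac{\sh_{aa}}{[-at]^a}\prod_{i+j=a}\sh_{ij},\qquad
\sC_{ab}=\frac{\sh_{ab}\,\sh_{ba}}{\sh_{a,b-a}\,\sh_{b-a,a}}\,.
$$
\end{proposition}

\begin{proof}
Put $\rho_a=[p_a-at]$, so that $[p_a]=Q^a\rho_a$. Both choices of $[x]$ satisfy the three-term identity $[at][p-x]=[at-x][p]+[x][p-at]$. Hence
\begin{equation}\label{once}
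[at]\,[p_a-x]=\rho_a\big(Q^a[at-x]+[x]\big).
\end{equation}
Applying this for $a$ and then for $b$ gives
$$
\frac{[at][bt]}{\rho_a\rho_b}\,[p_a-p_b-x]=Q^b[bt+x]-Q^a[at-x]-Q^{a+b}[(b-a)t+x]-[x].
$$
At $x=at,\ -bt,\ 0,\ (a-b)t$ the right hand side is, respectively,
$$
-Q^{\frac{a+b}2}\sh_{ba},\qquad Q^{\frac{a+b}2}\sh_{ab},\qquad-Q^{a+\frac b2}\sh_{b-a,a},\qquad Q^{\frac b2}\sh_{a,b-a}.
$$
This gives $\sC_{ab}$. Taking instead $b=a$ and $x=-at$ gives $[at]^3=Q^a\rho_a^2\,\sh_{aa}$, and so the formula for $\sH_a$.

By \eqref{once} we have $[p_a-it]-Q^{-i}[p_a]=\rho_aQ^{a/2}\sh_{a-i,i}/[at]$. Therefore
$$
\sA_a=\Big(\frac{\rho_a}{[at]}\Big)^aQ^{a(a-1)/2}\,\sh_{aa}\prod_{i+j=a}\sh_{ij},
$$
while $\sB_a=Q^{-a(a-1)/2}(-\rho_a)^{-a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $\m=\k$, so by \eqref{simple} the factors $\sA_a$ and $\sB_a$ of Theorem \ref{main} have the same exponent $\gamma_a^2$. By Proposition \ref{szero} the total exponent of $\sh_{ij}$ is
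$$
\gamma_{i+j}^2+\gamma_i\cdot\gamma_j-\gamma_i\cdot\gamma_{i+j}-\gamma_j\cdot\gamma_{i+j}=(\gamma_{i+j}-\gamma_i)\cdot(\gamma_{i+j}-\gamma_j).
$$
This proves the K-theoretic statement. When $[x]=x$ the powers of $t$ cancel in $\sA_a\sB_a$ and $\sC_{ab}$, so we may use the $\sh_{ij}$ of the Introduction in place of \eqref{href}. Also $p_a=atQ^a/(Q^a-1)$, so $\Theta_a=\sum_\alpha s_\alpha^{(2)}\sd_\alpha(a)$. Differentiating in $s^{(2)}$ gives the insertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For these surfaces $\SW(\gamma)=0$ unless $\gamma$ is $0$ or $\k$. If there is a reduced irreducible canonical divisor, this follows from the localisation recalled in Section \ref{cycle}. For minimal surfaces of general type see \cite{DKO,CK}. Moreover $\SW(\k)=(-1)^{\chi(\O_S)}$ by \cite{CK} and the duality theorem of \cite{GT}.

So only those $\gam$ contribute for which $\gamma_a=\k$ on a finite set $\lambda$ and $\gamma_a=0$ elsewhere. Since $\k$ is not torsion, $\gam\vdash d\k$ says that $\lambda$ is a strict partition of $d$. The exponent of $\sh_{ij}$ is $\k^2$ for the pairs appearing in $\sF_\lambda$, and zero for all other pairs. This gives the formula.

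Finally, a pair supported on $\lambda C$ has $D_i=\#\{a\in\lambda:a>i\}\cdot C$ in the notation of Proposition \ref{fixedprop}. So it lies in the open and closed part of the fixed locus indexed by this $\gam$, which meets no other thickening of $C$.
\end{proof}

\begin{example}
The first new case is $d=3$, where
$$
\sF_{(3)}=-\tfrac1{27}\,\sh_{12}\sh_{21}\sh_{33},\qquad\sF_{(2,1)}=-\tfrac14\,\sh_{12}\sh_{21}\sh_{22},
$$
and $\sh_{12}\sh_{21}=Q^{-3}(Q-1)^4(Q+2)(2Q+1)$. As a check, let $S$ be a K3 surface blown up in a point, so that $\k^2=-1$. The vertical term has poles at $Q=-2$ and $Q=-\frac12$. They cancel in the sum
$$
\sZ_{3\k}(K_S)=\sF_{(3)}^{-1}+\sF_{(2,1)}^{-1}=-\frac{Q^5(1+4Q+Q^2)}{(1-Q)^2(1-Q^2)^2(1-Q^3)^2}\,.
$$
This is the coefficient of $v^3$ in $\prod_{n\ge1}(1-Q^nv)^n$, the well known partition function of a $(-1,-1)$-curve.
\end{example}

\begin{corollary}\label{rat}
Suppose that $p_g(S)>0$. The series \eqref{defZ} vanishes if some $\sigma_j$ lies in $H^{\ge3}(S)$. In all cases it is the expansion of a rational function $\sZ(q)$, and
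$$
\sZ(q^{-1})=(-1)^{\alpha_1+\cdots+\alpha_m}\,q^{\beta\cdot(\k-\m)}\,\sZ(q).
$$
\end{corollary}

\begin{proof}
The variables $s^{(3)},s^{(4)}$ do not occur in Theorem \ref{main}, which gives the vanishing. For $[x]=x$, equation \eqref{bethe} is linear at $s=0$. Solving order by order in $s$ shows that it has a unique solution in $\KK(\!(Q)\!)[[s]]$, and that this lies in $\Q(t,Q)[[s]]$. By Proposition \ref{szero}, the series $\sH_a,\sA_a,\sB_a,\sC_{ab}$ are units of this ring. This proves rationality.

The involution $Q\mapsto Q^{-1}$, $s_\alpha\mapsto(-1)^\alpha s_\alpha$ sends $U^{(j)}_a(x)$ to $U^{(j)}_a(at-x)$. By uniqueness it sends $p_a$ to $at-p_a$, and so fixes $\sH_a,\Theta_a$ and $\sC_{ab}$. By \eqref{twoforms} it takes the $i$th factor of the product in $\sA_a$ to minus the $(a-i)$th. It also takes $(\partial_tU_a)(p_a)$ to $(\partial_tU_a)(p_a)+aU_a'(p_a)$. Using \eqref{bethe} we find $\sA_a\mapsto q^a\sA_a$ and $\sB_a\mapsto q^{-a}\sB_a$. Since $\sum_aa\gamma_a^2=\beta\cdot\k$ by \eqref{simple}, the functional equation follows.
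\end{proof}

\section{Links to spin Hurwitz numbers}\label{GW}

Suppose that $S$ has a smooth connected canonical curve $C$, of genus $h=\k^2+1$. The disconnected Gromov-Witten series of $K_S$ in class $d\k$ starts in order $u^{d(2h-2)}$ \cite[Lemma 14.1]{KT}. By Lee-Parker \cite{LP} and Kiem-Li \cite{KL}, its coefficient there is the degree $d$ unramified spin Hurwitz number of $(C,K_S|_C)$. Gunningham's formula \cite{Gun} for this number is
\begin{equation}\label{gunn}
\sum_{\lambda\,\vdash d\ \mathrm{strict}}(-1)^{\ell(\lambda)\chi(\O_S)}\,d_\lambda^{\,2-2h},\qquad
d_\lambda=\frac{2^{(d-\ell(\lambda))/2}}{\prod_{a\in\lambda}a!}\prod_{\substack{a,b\in\lambda\\a<b}}\frac{b-a}{b+a}\,.
\end{equation}
The term $\lambda=(d)$ was recovered from stable pairs in \cite[Corollary 14.3]{KT}.

\begin{corollary}\label{hur}
Under the substitution $-q=e^{\sqrt{-1}\,u}$ we have $\sF_\lambda=d_\lambda^{-2}u^{2d}+O(u^{2d+2})$. Hence the stable pair and Gromov-Witten series of $K_S$ in class $d\k$, without insertions, agree up to and including order $u^{d(2h-2)}$. The thickening $\lambda C$ accounts for the term $\lambda$ of \eqref{gunn}.
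\end{corollary}

\begin{proof}
The $\sh_{ij}$ of the Introduction satisfy $\sh_{ij}=-\frac12ij(i+j)u^2+O(u^3)$. By Proposition \ref{szero}, the leading terms of $\sA_a\sB_a$ and $\sC_{ab}$ are therefore $2^{1-a}(a!)^2u^{2a}$ and $(b+a)^2/(b-a)^2$. The product of $\sA_a\sB_a$ over $a\in\lambda$ and of $\sC_{ab}$ over pairs $a<b$ in $\lambda$ is $\sF_\lambda$. It is even in $u$, because $Q\mapsto Q^{-1}$ exchanges $\sh_{ij}$ and $\sh_{ji}$. Now apply Theorem \ref{thm1}.
\end{proof}

\end{document}
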